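\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bg}{\mathbf{g}}
\begin{document}
\title{\bf A short proof of global existence for planar magnetohydrodynamic
equations with radiation and large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Qin and Yao on global classical
solutions to the free boundary problem of planar radiative
magnetohydrodynamics, including the linear bound on the expansion of the gas.
The temperature is bounded by one truncation argument, before any derivative of
the density is estimated. As a by-product, the growth condition on the heat
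conductivity is replaced by a positive lower bound.
\end{abstract}

\section{Introduction}

The hot ionized gas of a star interacts both with a magnetic field and with its
own radiation. If the radiation is in equilibrium with the gas, it adds
Stefan--Boltzmann terms to the pressure and the internal energy:
\begin{equation}\label{state}
p=R\rho\theta+\frac a3\theta^4,\qquad e=C_v\theta+\frac a\rho\theta^4 .
\end{equation}
Here $\rho$ is the density, $\theta$ is the temperature, and $R,C_v,a$ are
positive constants. Radiation also carries heat, and a customary hypothesis on
the conductivity $\kappa$, a function of density and temperature, is
\begin{equation}\label{growth}
\kappa_1(1+\theta^q)\le\kappa\le\kappa_2(1+\theta^q),\qquad
\kappa_1,\kappa_2>0,\quad q\ge0 .
\end{equation}
A planar flow with longitudinal velocity $u$, transverse velocity
$\bw\in\mathbb R^2$ and transverse magnetic field $\bb\in\mathbb R^2$ obeys
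\begin{equation}\label{euler}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p+\tfrac12|\bb|^2)_x=\lambda u_{xx},\\
&(\rho\bw)_t+(\rho u\bw-\bb)_x=\mu\bw_{xx},\\
&\bb_t+(u\bb-\bw)_x=\nu\bb_{xx},\\
&(\rho e)_t+(\rho eu)_x+pu_x
 =(\kappa\theta_x)_x+\lambda u_x^2+\mu|\bw_x|^2+\nu|\bb_x|^2,
\end{aligned}
\end{equation}
where $\lambda,\mu,\nu$ are positive constants. The gas fills an interval
$x_-(t)<x<x_+(t)$. Its ends move with the flow, and
$\lambda u_x-p$, $\bw$, $\bb$ and $\theta_x$ vanish there.

Qin and Yao \cite{QY} showed that this problem has a global classical solution
for large data and every $q\ge0$, and that $x_+-x_-$ grows at most linearly. The
purpose of this paper is to prove their theorem by a simpler argument.

We recall some related work. The large data theory of a heat-conducting gas
goes back to Kazhikhov--Shelukhin \cite{KS}, and real gases were treated by
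Kawohl \cite{Ka} and, with a magnetic field, by Chen--Wang \cite{CW}. For
\eqref{euler} with fixed walls, Zhang--Xie \cite{ZX} required $q>5/2$. For
radiative gases without a magnetic field see Umehara--Tani \cite{UT} and, for
all $q\ge0$, \cite{QY2,ZZ}. Later papers deal with the case $a=0$ \cite{QYYZ}
and with radiative flows on a half-line with $\kappa=\kappa(\theta)$ \cite{GS}.

The main difficulty is the upper bound of the temperature. In \cite{QY} it is
reached through two coupled groups of estimates. The first links
$\int\theta^8$, the density gradient and the second derivatives of $\bw,\bb$.
The second, in the manner of \cite{Ka}, links weighted norms of the first
derivatives of $\theta$ with the second derivative of $u$, and uses the
time-differentiated momentum equation. The other three parabolic equations are
then differentiated in time as well. We replace all this by three steps.

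\begin{enumerate}
\item By the entropy estimate, the maximum of the total pressure is integrable
in time. Hence the specific volume is \emph{continuous} up to a hypothetical
blow-up time, and the linear $L^4$ estimate applies to the primitive of $u$.
\item If $M$ is the maximum of $\theta$, the heat sources are then $O(M^4)$ in
$L^2$. The set where $\theta>M/2$ has measure $O(M^{-8})$, and the heat capacity
on it is of order $M^3$. One truncation turns these facts into $M^2\le C$.
\item Once density and temperature range over a compact set, an energy
inequality for the heat flux gives H\"older continuity, and the Schauder
estimate closes by interpolation.
\end{enumerate}

Several ingredients are borrowed. Lemmas \ref{energy} and \ref{entropy} are
condensed forms of the opening estimates of \cite{QY}, with a representation of
the specific volume of the type used in \cite{KS}. Applying $L^p$ theory to the
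primitive of $u$ is also taken from \cite{QY}. Such estimates can fail for
merely bounded coefficients \cite{Kr}, which is why we prove continuity first.
Level set truncation is the method of De Giorgi and Stampacchia \cite{St}; see
\cite{LX,CMPY} for its use on the temperature of a fluid. A transverse flux is
estimated without the density gradient in \cite{LL}, as in our Lemma
\ref{transverse}. Lemma \ref{holder} uses a device of Kanel' \cite{Kan} and a
variant of Kawohl's multiplier \cite{Ka}. All nonlinear estimates are proved
below, and only textbook results are quoted.

Section 2 contains the statement, the linear tools and local solvability.
Section 3 contains the a priori estimates and the end of the proof.

\section{Preliminaries and Main Result}

Normalize the total mass to one, and pass to the mass coordinate
$y=\int_{x_-(t)}^x\rho\,dx'\in[0,1]$. Put
\begin{gather*}
v=\frac1\rho,\qquad k=\frac{\kappa(v,\theta)}v,\qquad
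P=p+\frac12|\bb|^2,\qquad \sigma=\frac{\lambda u_y}v-P,\\
D=\frac{\lambda u_y^2+\mu|\bw_y|^2+\nu|\bb_y|^2}{v},\qquad U=(u,\bw,\bb,\theta).
\end{gather*}
By \eqref{state}, $e_\theta=C_v+4av\theta^3$ and
$e_v+p=\theta p_\theta=R\theta/v+\frac43a\theta^4$. Thus \eqref{euler} takes the
form
\begin{subequations}\label{sys}
\begin{align}
v_t&=u_y,\label{ev}\\
u_t&=\sigma_y,\label{eu}\\
\bw_t&=(\bb+\mu\bw_y/v)_y,\label{ew}\\
(v\bb)_t&=(\bw+\nu\bb_y/v)_y,\label{eb}\\
e_\theta\theta_t&=(k\theta_y)_y+D-\theta p_\theta u_y,\label{et}
\end{align}
\end{subequations}
with the initial and boundary conditions
\begin{equation}\label{bc}
(v,U)|_{t=0}=(v_0,U_0),\qquad
(\lambda u_y/v-p,\ \bw,\ \bb,\ \theta_y)|_{y=0,1}=0 .
\end{equation}
In particular $\sigma=0$ at $y=0,1$. The data are called \emph{compatible} if
they satisfy these boundary conditions and make the right sides of \eqref{ew}
and \eqref{eb} vanish at $y=0,1$. We write $Q_T=[0,1]\times[0,T]$.

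\begin{theorem}\label{main}
Let $\alpha\in(0,1)$, and let $\kappa\in C^2((0,\infty)^2)$ satisfy
$\kappa\ge\kappa_1>0$. Let
\[
(v_0,U_0)\in C^{1+\alpha}[0,1]\times C^{2+\alpha}[0,1]^6
\]
be compatible data with $v_0,\theta_0>0$ on $[0,1]$. Then
\eqref{sys}--\eqref{bc} has a unique global solution with $v,\theta>0$ such
that, for every $T>0$,
\[
(v,v_y,v_t)\in C^{\alpha,\alpha/2}(Q_T)^3,\qquad
(u,\bw,\bb,\theta)\in C^{2+\alpha,1+\alpha/2}(Q_T)^6 .
\]
Moreover, with a constant $C_0$ independent of $t$,
\begin{equation}\label{expand}
0<x_+(t)-x_-(t)=\int_0^1v\,dy\le C_0(1+t).
\end{equation}
\end{theorem}

\begin{remark}\rm
This contains Theorem 2.1 of \cite{QY}, where \eqref{growth} is assumed, and
also the case $\kappa=\kappa_1+\kappa_2\theta^q/\rho$ mentioned there.
Compatibility and the smoothness of $\kappa$ are tacit in \cite{QY}. The former
is necessary for a solution of the stated class to exist, and the proof in
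\cite{QY} differentiates $\kappa$ twice.
\end{remark}

We denote by $\|\cdot\|$ and $\|\cdot\|_\infty$ the norms of $L^2(0,1)$ and
$L^\infty(0,1)$, and we often use
\begin{equation}\label{sob}
\|f\|_\infty^2\le\|f\|^2+2\|f\|\,\|f_y\| .
\end{equation}
Applied to $f(\cdot,t)-f(\cdot,t')$, it shows that for
$f\in C^1([0,1]\times[0,T))$,
\begin{equation}\label{emb}
\sup_{t<T}\|f_y\|+\|f_t\|_{L^2(Q_T)}<\infty
\quad\Longrightarrow\quad f\in C^{1/2,1/4}(Q_T).
\end{equation}
On $Q_\tau$, let $|f|_0$ be the supremum norm and $|f|_s$ the norm of
$C^{s,s/2}$. For $0<\beta<1$, with $[\,\cdot\,]$ denoting H\"older seminorms in
one variable,
\begin{gather*}
|f|_\beta=|f|_0+[f]_{y,\beta}+[f]_{t,\beta/2},\qquad
|f|_{1+\beta}=|f|_0+|f_y|_\beta+[f]_{t,(1+\beta)/2},\\
|f|_{2+\beta}=|f|_0+|f_y|_{1+\beta}+|f_t|_\beta .
\end{gather*}
The standard interpolation inequalities
\begin{equation}\label{interp}
|f|_{1+\beta}\le C|f|_\beta^{1/2}|f|_{2+\beta}^{1/2},\qquad
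|f_y|_0\le C|f|_\beta^{(1+\beta)/2}|f|_{2+\beta}^{(1-\beta)/2}
\end{equation}
hold uniformly for $T/2\le\tau\le T$.

We quote two facts on the scalar linear problem
\[
f_t-Af_{yy}=g\ \text{ in }Q_\tau,\qquad f|_{t=0}=f_0,\qquad
A>0,\quad 0<\tau\le T .
\]
\begin{description}
\item[(L)] \cite[Ch.~IV, Theorem 9.1]{LSU}. Let $A$ be continuous and positive
on $Q_T$. If $f\in C^{2,1}(Q_\tau)$ is a solution with $f=f_0$ at $y=0,1$, then
\[
\|f_{yy}\|_{L^4(Q_\tau)}\le C\big(\|g\|_{L^4(Q_\tau)}+\|f_0\|_{C^2}\big),
\]
where $C$ depends only on $A$ and $T$.
\item[(S)] \cite[Ch.~IV, Theorems 5.2 and 5.3]{LSU}. Let $|A|_\beta$,
$|g|_\beta$, $|f_0|_{2+\beta}$ and $|\psi|_{1+\beta}$ be finite. At $y=0,1$
prescribe either $f=f_0$, assuming $Af_0''+g=0$ there at $t=0$, or $f_y=\psi$,
assuming $f_0'=\psi$ there at $t=0$. Then there is a unique solution in
$C^{2+\beta,1+\beta/2}(Q_\tau)$, and
\[
|f|_{2+\beta}\le C\big(|g|_\beta+|f_0|_{2+\beta}+|\psi|_{1+\beta}\big),
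\]
with $\psi=0$ in the first case. Here $C$ depends only on $\beta$, $T$ and upper
bounds for $|A|_\beta$ and $|1/A|_0$.
\end{description}
The constants do not depend on $\tau$. In (L), subtract $f_0$ and extend the
right side by zero to $Q_T$. In (S), continue $A,g,\psi$ independently of $t$
beyond $t=\tau$.

To use (S), write \eqref{eu}--\eqref{et} and their boundary conditions as
\begin{equation}\label{quasi}
U_t-\mathcal AU_{yy}=F,\qquad
(u_y-vp/\lambda,\ \bw,\ \bb,\ \theta_y)|_{y=0,1}=0 .
\end{equation}
Here
$\mathcal A=\operatorname{diag}(\lambda/v,\mu/v,\mu/v,\nu/v^2,\nu/v^2,k/e_\theta)$,
and $F$ is a polynomial of degree two in $(v_y,U_y)$ whose coefficients are
$C^1$ functions of $(v,U)$ on $\{v,\theta>0\}$. Local solvability is routine,
and we include the argument for completeness.

\begin{lemma}\label{local}
There is a solution of the class of Theorem \ref{main} on some $Q_\tau$, where
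$\tau>0$ depends on the data only through upper bounds for their norms and for
$1/v_0$, $1/\theta_0$. On any time interval there is at most one such solution.
\end{lemma}

\begin{proof}
For $\tau\le1$ and $K\ge|U_0|_{2+\alpha}$, the set
$\mathcal B=\{U:\ |U|_{2+\alpha}\le K,\ U|_{t=0}=U_0\}$ is convex and compact in
$C^{2,1}(Q_\tau)^6$. For $U\in\mathcal B$ put $v=v_0+\int_0^tu_y\,ds$. The
definition of the norms gives
\[
|U-U_0|_{1+\alpha}+|v-v_0|_{1+\alpha}\le CK\tau^{\min\{\alpha,1-\alpha\}/2}.
\]
Take $\tau=\tau(K)$ so small that this is at most
$\frac12\min\{1,\min v_0,\min\theta_0\}$. Then $|\mathcal A^{\pm1}|_\alpha$,
$|F|_\alpha$ and $|vp|_{1+\alpha}$, evaluated at $(v,U)$, are bounded
independently of $K$. With these functions frozen, \eqref{quasi} consists of six
scalar problems with compatible data. By (S), its solution $\widetilde U$ with
initial value $U_0$ satisfies $|\widetilde U|_{2+\alpha}\le K_0$, with $K_0$
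independent of $K$. For $K\ge K_0$ the map $U\mapsto\widetilde U$ preserves
$\mathcal B$. It is continuous in $C^{2,1}$, by compactness and the uniqueness in
(S). Schauder's fixed point theorem gives a solution.

For uniqueness, note that each component $f$ of $U$ solves an equation
$mf_t=(nf_y-\pi)_y+r$, where either $f$ or $nf_y-\pi$ vanishes at $y=0,1$. Here
$m,n>0$ and $\pi$ are $C^1$ functions of $(v,U)$, and $r$ is a $C^1$ function of
$(v,U,U_y)$. The difference $(\bar v,\bar U)$ of two solutions thus satisfies
$\bar v_t=\bar u_y$ and
\[
m\bar f_t=\big(n\bar f_y+O(|\bar v|+|\bar U|)\big)_y
+O(|\bar v|+|\bar U|+|\bar U_y|),
\]
with $m,n$ evaluated at the first solution. Multiply by $\bar v$ and $\bar f$
respectively, integrate and sum. Since $m_t$ is bounded,
$H=\int_0^1(\bar v^2+\sum_fm\bar f^2)\,dy$ satisfies $H'\le CH$. Hence $H=0$.
\end{proof}

\section{Some a priori estimates}

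Let $[0,T)$ be the maximal interval of existence, and suppose that $T<\infty$.
Positive constants $C,c$ may depend on $T$ and on this fixed solution, but never
on the times $t,\tau<T$. Constants $C_0$ depend only on the data and the physical
constants.

\subsection{Bounds and continuity of density}

Let $h=\int_0^yu\,dy'$ and $h_0=h|_{t=0}$. By \eqref{eu} and \eqref{bc} we have
$h_t=\sigma$, that is,
\begin{equation}\label{heq}
h_t-\frac\lambda vh_{yy}=-P,\qquad h=h_0\ \text{ at }y=0,1 .
\end{equation}
Since $h_{yy}/v=(\ln v)_t$, integration in time gives
\begin{equation}\label{rep}
\lambda\ln v=\lambda\ln v_0+h-h_0+\int_0^tP\,ds .
\end{equation}
The first lemma does not use the assumption $T<\infty$.

\begin{lemma}\label{energy}
The bound \eqref{expand} holds for $t<T$, and
\begin{equation}\label{en}
\int_0^1(\theta+v\theta^4+u^2+v|\bb|^2+vP)\,dy\le C_0,\qquad v\ge C_0^{-1}.
\end{equation}
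\end{lemma}

\begin{proof}
The system \eqref{sys} implies
\[
\Big(e+\frac{u^2+|\bw|^2+v|\bb|^2}2\Big)_t
=\Big(u\sigma+k\theta_y+\bw\cdot\bb
+\frac{\mu\bw\cdot\bw_y+\nu\bb\cdot\bb_y}v\Big)_y .
\]
The flux vanishes at $y=0,1$, and $vP=R\theta+\frac a3v\theta^4+\frac12v|\bb|^2$.
This gives the first bound in \eqref{en}. The second follows from \eqref{rep},
because $P\ge0$ and $|h|\le\|u\|\le C_0$.

The function $X=\int_0^yv_0\,dy'+\int_0^tu\,ds$ satisfies $X_y=v$, $X_t=u$ and
$\|X\|\le C_0(1+t)$. Therefore
\[
\frac d{dt}\int_0^1(Xu+\lambda v)\,dy
=\int_0^1(u^2-v\sigma+\lambda u_y)\,dy=\int_0^1(u^2+vP)\,dy\le C_0 .
\]
As $|\int_0^1Xu\,dy|\le C_0(1+t)$, we obtain \eqref{expand}.
\end{proof}

\begin{lemma}\label{entropy}
Let $V(t)=\int_0^1(D/\theta+k\theta_y^2/\theta^2)\,dy$. Then
\begin{equation}\label{Pint}
\int_0^T\big(V+\|P\|_\infty\big)\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
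The entropy $S=C_v\ln\theta+R\ln v+\frac43av\theta^3$ satisfies
$\theta S_t=e_\theta\theta_t+\theta p_\theta u_y$. So \eqref{et} gives
$\frac d{dt}\int_0^1S\,dy=V$. Since $S\le C(\theta+v+v\theta^4)$, Lemma
\ref{energy} yields $\int_0^TV\,dt\le C$. Next, by \eqref{en} and
$\kappa\ge\kappa_1$,
\begin{align*}
\|\theta\|_\infty^2&\le\min_y\theta^2
+2\Big(\int_0^1v\theta^4dy\Big)^{1/2}
\Big(\int_0^1\frac{\theta_y^2}{v\theta^2}\,dy\Big)^{1/2}\le C(1+V^{1/2}),\\
\|\bb\|_\infty^2&\le\int_0^1\Big(v\theta|\bb|^2+\frac{|\bb_y|^2}{v\theta}\Big)dy
\le C(\|\theta\|_\infty+V).
\end{align*}
With $v\ge C_0^{-1}$, these show that $\|P\|_\infty\le C(1+V)$.
\end{proof}

The next observation makes (L) applicable to \eqref{heq}.

\begin{lemma}\label{cont}
The function $v$ extends to a continuous positive function on $Q_T$, and
\begin{equation}\label{L2}
\iint_{Q_T}(P^2+u_y^2)\,dy\,dt\le C .
\end{equation}
\end{lemma}

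\begin{proof}
By \eqref{rep}, \eqref{en} and \eqref{Pint}, $c\le v\le C$. Also
$\|P\|^2\le C\|P\|_\infty\int_0^1vP\,dy\le C\|P\|_\infty$, which is integrable in
time. Now \eqref{L2} follows from Young's inequality and
\[
\frac12\frac d{dt}\|u\|^2+\int_0^1\frac{\lambda u_y^2}v\,dy=\int_0^1Pu_y\,dy .
\]
Hence $h_t=\sigma\in L^2(Q_T)$, while $\|h_y\|=\|u\|\le C_0$. By \eqref{emb}, $h$
is continuous on $Q_T$. By \eqref{Pint}, $\int_0^tP\,ds$ converges uniformly in
$y$ as $t\uparrow T$, so it too is continuous on $Q_T$. Thus \eqref{rep} extends
$\ln v$ continuously to $Q_T$.
\end{proof}

\subsection{Upper and lower bounds of temperature}

We first dispose of the transverse fields. This needs only $c\le v\le C$ and
$u_y\in L^2(Q_T)$.

\begin{lemma}\label{transverse}
The vector $\bz=(\bw,\bb)$ satisfies
\[
\sup_{t<T}\big(\|\bz\|_\infty+\|\bz_y\|\big)
+\iint_{Q_T}\big(|\bz_t|^2+|\bz_y|^4\big)\,dy\,dt\le C .
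\]
\end{lemma}

\begin{proof}
With $\bj=\bz_y/v$, equations \eqref{ew} and \eqref{eb} read
\[
\bz_t=\operatorname{diag}\Big(\mu,\mu,\frac\nu v,\frac\nu v\Big)\bj_y+\bg,\qquad
\bg=\Big(\bb_y,\frac{\bw_y-u_y\bb}v\Big).
\]
Since $\bz=0$ at $y=0,1$, we have $\|\bz\|_\infty\le C\|\bj\|$, and so
$\|\bg\|\le C(1+\|u_y\|)\|\bj\|$. Integration by parts, performed on difference
quotients in $t$, gives
\begin{align*}
\frac d{dt}\int_0^1\frac{|\bz_y|^2}v\,dy
&=-2\int_0^1\bz_t\cdot\bj_y\,dy-\int_0^1u_y|\bj|^2dy\\
&\le-c\|\bj_y\|^2+C\|\bg\|^2+\|u_y\|\,\|\bj\|\,\|\bj\|_\infty .
\end{align*}
As $\|\bj\|_\infty\le\|\bj\|+\|\bj_y\|$, it follows that
\[
\frac d{dt}\int_0^1v|\bj|^2dy+c\|\bj_y\|^2\le C(1+\|u_y\|^2)\|\bj\|^2 .
\]
By \eqref{L2} and Gr\"onwall's inequality,
$\sup_t\|\bj\|^2+\int_0^T\|\bj_y\|^2dt\le C$. The equation then bounds $\bz_t$ in
$L^2(Q_T)$, and $\int_0^1|\bj|^4dy\le\|\bj\|^2\|\bj\|_\infty^2$ is integrable in
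time.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{temp}
We have $c\le\theta\le C$ for $t<T$. Moreover $G:=D+\theta p_\theta|u_y|$ belongs
to $L^2(Q_T)$.
\end{lemma}

\begin{proof}
Fix $\tau<T$ and let $M=\max_{Q_\tau}\theta$. No constant below depends on
$\tau$, $M$ or the level $\ell$. Since $\bb$ is bounded, $P\le C(1+M^4)$ on
$Q_\tau$. Also $\theta p_\theta\le4P$. Applying Lemma \ref{transverse}, then (L)
to \eqref{heq}, and then \eqref{L2}, we find
\begin{equation}\label{G}
\iint_{Q_\tau}G^2\le C+C\iint_{Q_\tau}(u_y^4+P^4)
\le C+C\iint_{Q_\tau}P^4\le C(1+M^8).
\end{equation}

To bound $M$ we may assume $M\ge2\max\{1,\|\theta_0\|_\infty\}$. For
$\ell\ge M/2$ set
\begin{gather*}
\zeta=(\theta-\ell)_+,\qquad
m(\ell)=\operatorname{meas}\{(y,t)\in Q_\tau:\ \theta>\ell\},\\
E(v,\theta)=\int_0^\theta(C_v+4avs^3)(s-\ell)_+\,ds .
\end{gather*}
Then $E=0$ at $t=0$, and
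\[
E\ge cM^3\zeta^2,\qquad E_\theta=e_\theta\zeta,\qquad
0\le E_v\le a\theta^4\zeta\le\theta p_\theta\zeta .
\]
Multiplying \eqref{et} by $\zeta$ and using $v_t=u_y$, we get
\[
\frac d{dt}\int_0^1E\,dy+\int_0^1k\zeta_y^2\,dy
=\int_0^1\big(D\zeta-(\theta p_\theta\zeta-E_v)u_y\big)\,dy
\le\int_0^1G\zeta\,dy .
\]
Since $k\ge c$, it follows that
\[
M^3\sup_{t\le\tau}\|\zeta\|^2+\int_0^\tau\|\zeta_y\|^2dt\le CI,\qquad
I:=\iint_{Q_\tau}G\zeta .
\]
By \eqref{sob}, therefore,
\[
\iint_{Q_\tau}\zeta^6
\le C\sup_{t\le\tau}\|\zeta\|^4\int_0^\tau\big(\|\zeta\|^2+\|\zeta_y\|^2\big)dt
\le CM^{-6}I^3 .
\]
On the other hand, \eqref{G} and H\"older's inequality give
$I\le CM^4\|\zeta\|_{L^6(Q_\tau)}m(\ell)^{1/3}$. Combining the two,
\begin{equation}\label{level}
\iint_{Q_\tau}(\theta-\ell)_+^6\le CM^{12}m(\ell)^2\qquad(\ell\ge M/2).
\end{equation}

Now put $L=3M/4$ and
\[
Y=\inf_{M/2\le\ell<L}\frac{m(\ell)}{(L-\ell)^6}.
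\]
Since $\theta$ is continuous with maximum $M>L$, we have $m(L)>0$ and hence
$Y>0$. Since $\theta^8\le CP^2$, \eqref{L2} gives $m(M/2)\le CM^{-8}$ and hence
$Y\le CM^{-14}$. For $M/2\le\ell<L$ and $d=(L-\ell)/2$, \eqref{level} yields
\[
d^{12}Y\le d^6m(\ell+d)\le\iint_{Q_\tau}(\theta-\ell)_+^6\le CM^{12}m(\ell)^2 .
\]
Dividing by $d^{12}$ and taking the infimum over $\ell$, we obtain
$Y\le CM^{12}Y^2$. Thus
\[
1\le CM^{12}Y\le CM^{-2}.
\]
This proves $\theta\le C$, and \eqref{G} then gives $G\in L^2(Q_T)$.

For the lower bound, complete the square in $u_y$ in \eqref{et}:
\[
e_\theta\theta_t-(k\theta_y)_y\ge-\frac{v\theta^2p_\theta^2}{4\lambda}
\ge-Ce_\theta\theta .
\]
The minimum principle for the Neumann problem, applied to $\theta\exp(Ct)$,
shows that $\theta\ge\exp(-CT)\min\theta_0$.
\end{proof}

\subsection{Higher order a priori estimates of $(v,u,\mathbf w,\mathbf b,\theta)$}

The pair $(v,\theta)$ now stays in a compact subset of $(0,\infty)^2$. Thus
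$k,p,e$ and their derivatives up to order two are bounded along the solution.

\begin{lemma}\label{holder}
For $\beta=\min\{\alpha,\frac12\}$ we have $|v|_\beta+|U|_\beta\le C$ on every
$Q_\tau$, $\tau<T$.
\end{lemma}

\begin{proof}
Let $\xi=\lambda v_y/v-u$ and $\gamma=R\theta/(\lambda v)$. By \eqref{ev} and
\eqref{eu},
\[
\xi_t=P_y=-\gamma(\xi+u)+p_\theta\theta_y+\bb\cdot\bb_y .
\]
With the integrating factor $J=\exp\int_0^t\gamma\,ds$, this becomes
\begin{equation}\label{vy}
\frac{\lambda v_y}v=u+\frac1J\Big(\xi|_{t=0}
+\int_0^tJ\,(p_\theta\theta_y+\bb\cdot\bb_y-\gamma u)\,ds\Big).
\end{equation}
Since $\|\theta_y\|^2\le CV$, Lemmas \ref{energy}, \ref{entropy} and
\ref{transverse} give $\|v_y\|\le C$.

Next consider the heat flux $\phi=k\theta_y$. In the sense of distributions,
\[
\phi_t=(k\theta_t)_y+k_v(v_t\theta_y-v_y\theta_t).
\]
Indeed, this is the chain rule for smooth $v,\theta$, and it passes to $C^1$
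limits. So $\phi\in L^2(0,\tau;H^1_0)$ and $\phi_t\in L^2(0,\tau;H^{-1})$ for
$\tau<T$, and we may test with $\phi$ (see \cite[\S5.9.2]{Ev}):
\[
\frac12\frac d{dt}\|\phi\|^2=-\int_0^1k\theta_t\phi_y\,dy
+\int_0^1k_v\phi\,(u_y\theta_y-v_y\theta_t)\,dy .
\]
By \eqref{et}, $|e_\theta\theta_t-\phi_y|\le G$. As $\|v_y\|\le C$, the right
side is at most
\[
-c\|\phi_y\|^2+C\|G\|^2
+C\|\phi\|_\infty\big(\|u_y\|\,\|\phi\|+\|\phi_y\|+\|G\|\big).
\]
By \eqref{sob}, $\|\phi\|_\infty\le\varepsilon\|\phi_y\|+C_\varepsilon\|\phi\|$.
Taking $\varepsilon$ small, we obtain
\[
\frac d{dt}\|\phi\|^2+c\|\phi_y\|^2\le C\|G\|^2+C(1+\|u_y\|^2)\|\phi\|^2 .
\]
Gr\"onwall's inequality gives $\|\theta_y\|\le C$ and $\phi_y\in L^2(Q_T)$, hence
$\theta_t\in L^2(Q_T)$.

Now \eqref{emb} applies to $v$, $\theta$, $\bw$ and $\bb$, so all of them lie in
$C^{1/2,1/4}(Q_T)$. The same is then true of $1/v$ and $P$. Applying (S) to
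\eqref{heq}, we get $|h|_{2+\beta}\le C$, which bounds $|u|_\beta=|h_y|_\beta$.
\end{proof}

\begin{lemma}\label{schauder}
We have $|v|_{1+\alpha}+|U|_{2+\alpha}\le C$ on every $Q_\tau$, $T/2\le\tau<T$.
\end{lemma}

\begin{proof}
Suppose that $|v|_\beta+|U|_\beta\le C$ for some $\beta\in(0,\alpha]$. Put
$N=1+|U|_{2+\beta}$, which is finite on $Q_\tau$. The space
$C^{\beta,\beta/2}$ is an algebra on which integration in time is bounded. So
\eqref{vy} and $v_t=u_y$ give $|v_y|_0\le C(1+|U_y|_0)$ and
$|v|_{1+\beta}\le C(1+|U|_{1+\beta})$. By \eqref{interp},
\[
|v_y|_0+|U_y|_0\le CN^{(1-\beta)/2},\qquad
|v|_{1+\beta}+|U|_{1+\beta}\le CN^{1/2}.
\]
Recall that $F$ has degree two in $(v_y,U_y)$, and that
$|fg|_\beta\le|f|_0|g|_\beta+|f|_\beta|g|_0$. Hence, in \eqref{quasi},
\[
|\mathcal A^{\pm1}|_\beta\le C,\qquad |F|_\beta\le CN^{1-\beta/2},\qquad
|vp|_{1+\beta}\le CN^{1/2}.
\]
Then (S) yields $N\le CN^{1-\beta/2}$. Thus $N\le C$, and
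$|v|_{1+\beta}+|U|_{2+\beta}\le C$.

By Lemma \ref{holder}, this argument applies with $\beta=\min\{\alpha,\frac12\}$.
It bounds the first derivatives of $v$ and $U$ in both $y$ and $t$, so
$|v|_\alpha+|U|_\alpha\le C$. We may therefore apply it again with
$\beta=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the maximal time $T$ is finite. For $t_0<T$ the functions
$(v,U)(\cdot,t_0)$ are compatible data. By Lemmas \ref{energy}, \ref{temp} and
\ref{schauder}, their norms and the functions $1/v$, $1/\theta$ are bounded
independently of $t_0$. Lemma \ref{local} then gives a solution starting at $t_0$
on an interval whose length does not depend on $t_0$. It agrees with $(v,U)$
wherever both are defined. For $t_0$ close to $T$ it continues $(v,U)$ beyond
$T$, a contradiction. Hence the solution is global. Uniqueness is part of Lemma
\ref{local}, and \eqref{expand} was proved in Lemma \ref{energy}.
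\end{proof}

\end{document}
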